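\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfc}{\mathfrak{c}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The conjugation representation of $\GL_n$ and $\SL_n$]{The conjugation representation of $\GL_n$ and $\SL_n$ over finite principal ideal rings}
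\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group acts on its complex group algebra by conjugation, and every irreducible constituent of this representation is trivial on the centre. Extending a theorem of Tiep, Monteiro and Stasinski proved the converse for $\SL_2(\Z/2^r)$, and for $\GL_2(R)$ and $\SL_2(R)$ when $R$ is a finite local principal ideal ring of odd residue characteristic $p$. We prove the converse for every group between $\SL_n(R)$ and $\GL_n(R)$, for all $n\geq2$ and all finite local principal ideal rings $R$, including those with $p=2$. When $p$ or $n$ is odd, we also prove it for the quotients of these groups by their centres. We show by examples that neither this parity condition nor the hypothesis that ideals are principal can be dropped.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Gamma$ be a finite group. Conjugation makes the group algebra $\C\Gamma$ into a permutation module for $\Gamma$, known as the \emph{conjugation representation}.

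The centre of $\Gamma$ acts trivially on this module, and Roth \cite{Roth} conjectured that there is no other restriction on its irreducible constituents. This is false in general (see \cite{Formanek}), but it is true for several natural families of groups. By the work of Heide and Zalesski \cite{HZ} and of Heide, Saxl, Tiep and Zalesski \cite{HSTZ}, it holds for all non-abelian finite simple groups except $\mathrm{PSU}_n(\F_q)$ with $n\geq3$ coprime to $2(q+1)$.

For linear groups over finite rings, the problem arose in Hain's work on iterated Shimura integrals \cite{Hain}. Tiep \cite{Tiep} proved Roth's conjecture for $\SL_2(\Z/p^r)$ with $p\geq5$. Monteiro and Stasinski \cite{MS1} then proved it for $\SL_2(\Z/2^r)$, and for $\GL_2(R)$ and $\SL_2(R)$ whenever $R$ is a finite local principal ideal ring of odd residue characteristic $p$. For $p=2$ they treated part of the characters of $\GL_2(R)$, and they left open the case of $\SL_2(R)$ with $R$ ramified or with residue field larger than $\F_2$. For $n\geq3$ we know of no earlier result for $\GL_n$ or $\SL_n$ over local rings other than fields.

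In this paper we remove all restrictions on $n$ and $p$. Let $R$ be a finite local principal ideal ring of length $r$, let $n\geq2$, and let $H$ be any group with
\[
\SL_n(R)\leq H\leq\GL_n(R).
\]
Our main result (Theorem~\ref{thm:main}) is that \emph{every irreducible representation of $H$ that is trivial on the centre occurs in the conjugation representation of $H$}. The same then follows for $\GL_n$ and $\SL_n$ over any finite principal ideal ring, such as $\Z/N$. For $\GL_n(R)$ with $n\geq3$, we find $r+1$ explicit conjugacy classes which already account for all these representations (Theorem~\ref{thm:explicit}).

When $p$ or $n$ is odd, we prove the stronger statement that \emph{every irreducible representation of $H/Z(H)$ occurs in the conjugation representation of $H/Z(H)$} (Theorem~\ref{thm:projective}). This is the analogue over rings of the result of \cite{HSTZ} for $\PSL_n(\F_q)$.

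The remaining hypotheses are needed. For every even $n$, the stronger statement fails for $\PGL_n(\Z/2^r)$ once $r$ is large enough (Proposition~\ref{prop:PGL}). For every $n$ and $p$, the main result fails for $\GL_n$ over suitable finite local rings which are not principal ideal rings (Proposition~\ref{prop:nonprincipal}).

No construction of all the irreducible representations of $\GL_n(R)$ is known in general, and our proofs do not construct any. They use three ideas from earlier work. The first is to restrict a representation to the unipotent radical of the parabolic subgroup of type $(n-1,1)$. Monteiro and Stasinski \cite[Theorem~2.3]{MS2} used this to show that every non-linear irreducible representation of $\PGL_n(\F_q)$ has a vector fixed by the diagonal subgroup. The second is the family of elements of $\SL_2(R)$ from \cite[Section~5]{MS1}, which contains our elements $g_t$ for $n=2$. The third is the use of commutators to show that a character vanishes, as in \cite[Lemma~7]{Tiep}. The main new points are a choice of centraliser adapted to an invariant of the representation, which we call its defect, and, for $n=2$, an average over a family of centralisers.

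\subsection{Notation}
Rings of coefficients are commutative and representations are complex. Except in Section~\ref{subsec:nonprincipal}, $R$ is a finite local principal ideal ring with maximal ideal $\mfp=(\pi)$, residue field $\F_q$ of characteristic $p$, and length $r\geq1$. We put $\mfp^0=R$. For $a\in R$, we let $\val(a)$ be the largest $i\leq r$ with $a\in\mfp^i$. A bar denotes reduction modulo the maximal ideal.

Fix $n\geq2$. Let $G=\GL_n(R)$, let $Z$ be its group of scalar matrices, and let $K^i=1+\mfp^i\M_n(R)$ for $i\geq1$. We write $E_{ij}$ for the matrix units and $e_{ij}(a)=1+aE_{ij}$ for $i\neq j$. For $i\geq0$, let $U^i=\{e_{1n}(a)\mid a\in\mfp^i\}$, and let $U=U^0$. We also fix a non-trivial additive character $\psi_0$ of $\F_q$.

If $V$ is a representation of a group and $C$ is a subgroup, then $V^C$ is the space of vectors fixed by $C$. If $\xi$ is a linear character of a subgroup, then $V_\xi$ is the corresponding eigenspace.

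\subsection{Outline of the proof}
Let $(\rho,V)$ be an irreducible representation of $G$ that is trivial on $Z$. We look for an element $g\in\SL_n(R)$ whose centraliser in $G$ fixes a non-zero vector of $V$. Since $g$ has determinant $1$, this deals with all the groups $H$ at once.

Let $s$ be minimal such that $\rho$ is trivial on $U^s$, and suppose that $s\geq1$. Then $K^s$ acts through $\chi\circ\det$, for a character $\chi$ of $1+\mfp^s$. If $p\nmid n$, then $\chi$ is trivial. If $p\mid n$, it may become trivial only on a much smaller group $1+\mfp^{s+v}$, and $v$ is the defect. When $v>0$, the diagonal subgroup fixes no non-zero vector, so other subgroups have to be used.

We use centralisers $C_t$ depending on a parameter $t\in R$, with $C_0$ the centraliser of a regular unipotent element. Suppose that $v>0$. If $\val(t)\geq v$, then $C_t\cap K^s$ acts trivially. If $\val(t)$ is exactly $v$, then $\chi\circ\det$ gives a non-trivial character of the elements of $C_t$ that are congruent modulo $\mfp^s$ to elements of $U^{s-1}$. This character can be cancelled, because every non-trivial character of $U^{s-1}/U^s$ occurs in $V$.

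For $n\geq3$, the group $C_t$ lies in a parabolic subgroup, and a single argument covers all values of $v$ (Section~\ref{sec:n3}). For $n=2$, the cases $v>0$ and $v=0$ need different arguments (Section~\ref{sec:n2}). One family of linear characters with $n=q=2$ is left over, and for these we allow $g$ to lie outside $\SL_2(R)$.

\section{Preliminary lemmas}

Throughout this section, $\Gamma$ is a finite group. The first two lemmas are known; see \cite[Lemma~3]{Tiep} and \cite[Lemma~2.4]{MS1}.

\begin{lem}\label{lem:criterion}
An irreducible representation $V$ of $\Gamma$ occurs in the conjugation representation if and only if $V^{C_\Gamma(g)}\neq0$ for some $g\in\Gamma$.
\end{lem}

\begin{proof}
The conjugacy class of $g$ spans a copy of $\mathrm{Ind}_{C_\Gamma(g)}^\Gamma\mathbf{1}$. Now apply Frobenius reciprocity.
\end{proof}

\begin{lem}\label{lem:normal}
Let $N$ be a normal subgroup of $\Gamma$ and let $V$ be an irreducible representation of $\Gamma$ with $V^{C_\Gamma(g)}\neq0$ for some $g\in N$. Then every irreducible constituent of $V|_N$ occurs in the conjugation representation of $N$.
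\end{lem}

\begin{proof}
Some irreducible constituent of $V|_N$ has a non-zero vector fixed by $C_N(g)$. By Clifford's theorem, every other constituent is $\Gamma$-conjugate to this one. It therefore has a non-zero vector fixed by $C_N(g')$, for some $\Gamma$-conjugate $g'\in N$ of $g$.
\end{proof}

\begin{lem}\label{lem:stabiliser}
Let $V$ be a representation of $\Gamma$, and let $N$ and $C$ be subgroups such that $C$ normalises $N$. Let $\xi$ be a linear character of $N$ and let $D$ be its stabiliser in $C$. If $(V_\xi)^D\neq0$, then $V^C\neq0$.
\end{lem}

\begin{proof}
Let $0\neq w\in(V_\xi)^D$. The vector $\sum_{h\in C/D}hw$ is fixed by $C$. It is non-zero because its summands lie in distinct eigenspaces of $N$.
\end{proof}

\section{The level and the defect of a representation}

In this section and in Sections~\ref{sec:n3} and \ref{sec:n2}, $(\rho,V)$ is an irreducible representation of $G$ that is trivial on $Z$. We call the least integer $s\geq0$ such that $\rho$ is trivial on $U^s$ the \emph{level} of $\rho$. Note that $\rho$ need not be trivial on $K^s$.

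\begin{lem}\label{lem:level}
Let $s$ be the level of $\rho$.
\begin{enumerate}
\item If $s=0$, then $\rho=\chi\circ\det$ for a character $\chi$ of $R^\times$.
\item If $s\geq1$, then there is a character $\chi$ of $1+\mfp^s$ such that every $k\in K^s$ acts as the scalar $\chi(\det k)$.
\end{enumerate}
In both cases $\chi^n=\mathbf{1}$.
\end{lem}

\begin{proof}
Conjugating by permutation matrices, we see that $\ker\rho$ contains $e_{ij}(a)$ for all $i\neq j$ and $a\in\mfp^s$. If $s=0$, these matrices generate $\SL_n(R)$, because $R$ is local. This proves (1).

Let $s\geq1$. Any element of $K^s$ can be made diagonal by multiplying it on the left and right by matrices $e_{ij}(a)$ with $a\in\mfp^s$. For $a\in\mfp^s$, we apply this to the element $e_{21}(-1)e_{12}(a)e_{21}(1)$ of $\ker\rho$, whose upper left block is
\[
\begin{pmatrix}1+a&a\\-a&1-a\end{pmatrix}.
\]
We find that $\diag(1+a,(1+a)^{-1},1,\dots,1)\in\ker\rho$. These matrices and their conjugates by permutation matrices generate the diagonal subgroup of $K^s\cap\SL_n(R)$. Hence $\ker\rho$ contains $K^s\cap\SL_n(R)$, and in particular it contains $[G,K^s]$. By Schur's lemma, $K^s$ acts by a linear character, and this character factors through $\det\colon K^s\to1+\mfp^s$. This proves (2).

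The last assertion follows by evaluating $\rho$ on scalar matrices.
\end{proof}

For $s\geq1$, we will mostly use the lemma in the following form:
\begin{equation}\label{eq:congruent}
\rho(h)=\chi\Big(\frac{\det h}{\det h'}\Big)\rho(h')\qquad\text{for }h,h'\in G\text{ with }h\equiv h'\bmod\mfp^s.
\end{equation}

\begin{defn}
Suppose that $s\geq1$. The \emph{defect} of $\rho$ is the least integer $v\geq0$ such that $\chi$ is trivial on $1+\mfp^{s+v}$.
\end{defn}

Clearly $s+v\leq r$. Since $1+\mfp^s$ is a $p$-group and $\chi^n=\mathbf{1}$, the defect is zero unless $p$ divides $n$. The symbols $s$, $\chi$ and $v$ keep these meanings from now on.

Let $N$ be the abelian group of matrices $1+\sum_{i<n}a_iE_{in}$, which we identify with the $R$-module $R^{n-1}$. When $n=2$, we have $N=U$.

\begin{lem}\label{lem:primitive}
Suppose that $s\geq1$, and let $\psi$ be an additive character of $R$ that is trivial on $\mfp^s$ but not on $\mfp^{s-1}$. Let $\ell,\ell'\colon N\to R$ be linear forms. Then $\psi\circ\ell=\psi\circ\ell'$ if and only if $\ell\equiv\ell'\bmod\mfp^s$. If $\ell$ is surjective, then $V_{\psi\circ\ell}\neq0$.
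\end{lem}

\begin{proof}
The first assertion holds because $\mfp^s$ is the largest ideal contained in $\ker\psi$. By counting, every character of $N/\mfp^sN$ is therefore of the form $\psi\circ\ell$.

The group $N$ acts on $V$ through $N/\mfp^sN$, and $U^{s-1}\subseteq\mfp^{s-1}N$ acts non-trivially. So some $\psi\circ\ell$ occurring in $V$ is non-trivial on $\mfp^{s-1}N$, and this $\ell$ must be surjective. The upper left block $\GL_{n-1}(R)\subseteq G$ normalises $N$ and permutes the surjective linear forms transitively. Hence $\psi\circ\ell$ occurs for every surjective~$\ell$.
\end{proof}

\begin{rem}
Let $T$ be the diagonal subgroup of $G$ and suppose that $s\geq1$. Then $V^T\neq0$ if and only if $v=0$. Indeed, for $a\in1+\mfp^s$ the matrix $\diag(a,1,\dots,1)$ acts as the scalar $\chi(a)$, which gives one implication. For the other, let $\ell$ be the sum of the coordinates. The stabiliser of $\psi\circ\ell$ in $T$ lies in $ZK^s$, so Lemma~\ref{lem:stabiliser} applies when $v=0$. For $r=1$, this is the argument of \cite[Theorem~2.3]{MS2}.
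\end{rem}

\section{Special group elements and their centralisers}

For $t\in R$, define
\[
F_t(x)=\begin{cases}x^n-tx(1+x)&\text{if }n\geq3,\\ x^2-t(1+x)&\text{if }n=2,\end{cases}
\qquad A_t=R[x]/(F_t).
\]
We identify $A_t$ with $R^n$ by means of the basis $(x^{n-1},\dots,x,1)$ if $n\geq3$, and the basis $(x-t,1)$ if $n=2$. Letting $A_t$ act on itself by multiplication, we also regard it as a subalgebra of $\M_n(R)$. Put
\[
g_t=1+x\in A_t,\qquad C_t=C_G(g_t).
\]
The characteristic polynomial of $g_t$ is $P_t(y)=F_t(y-1)$.

\begin{lem}\label{lem:centraliser}
Let $t\in R$.
\begin{enumerate}
\item We have $g_t\in\SL_n(R)$ and $C_t=A_t^\times$.
\item If $i\geq0$ and $b_1,\dots,b_{n-1}\in\mfp^i$, then $\det\big(1+\sum_jb_jx^j\big)\in1+t\mfp^i$.
\item If $\rho$ has level $0$, then $\rho$ is trivial on $C_0$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\det g_t=(-1)^nF_t(-1)=1$. A matrix commuting with $g_t$ is an $A_t$-linear endomorphism of $A_t$, and so it is multiplication by an element of $A_t$. This proves (1).

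The determinant in (2) is given by a polynomial in $t,b_1,\dots,b_{n-1}$ with integer coefficients. This polynomial becomes $1$ when all the $b_j$ are set to zero. It also becomes $1$ when $t$ is set to zero, because the matrix is then unitriangular. Hence each of its non-constant monomials is divisible by $t$ and by some $b_j$, which proves (2).

By (2), we have $C_0\subseteq Z\,\SL_n(R)$. So (3) follows from Lemma~\ref{lem:level}.
\end{proof}

The next lemma describes the centraliser of $g_t$ modulo scalars. It is needed only for Theorem~\ref{thm:projective}.

\begin{lem}\label{lem:twisted}
Suppose that $hg_th^{-1}=\lambda g_t$, with $h\in G$ and $\lambda\in R^\times$. Then
\[
\lambda^n=1,\qquad P_t(\lambda y)=P_t(y),\qquad h\in d_\lambda C_t,
\]
where $d_\lambda$ is conjugate in $G$ to $\diag(1,\lambda,\dots,\lambda^{n-1})$. If moreover $\lambda\in1+\mfp$, and $p$ or $n$ is odd, then $\det d_\lambda=1$.
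\end{lem}

\begin{proof}
The two equations follow by comparing determinants and characteristic polynomials. They show that $A_t=R[y]/(P_t)$, where $y=1+x$, has an $R$-algebra automorphism $d_\lambda$ with $y\mapsto\lambda y$. Its matrix in the basis $(1,y,\dots,y^{n-1})$ is the stated one. Since $d_\lambda g_td_\lambda^{-1}=\lambda g_t$, we have $d_\lambda^{-1}h\in C_t$.

Finally, $\det d_\lambda=\lambda^{n(n-1)/2}$. If $n$ is odd, this is a power of $\lambda^n=1$. If $p$ is odd and $\lambda\in1+\mfp$, it is an element of a group of odd order whose square is $1$.
\end{proof}

\section{The case when $n\geq3$}\label{sec:n3}

When $n\geq3$, the polynomial $F_t$ has the root $0$. It follows that $C_t$ normalises $N$, and we can apply Lemma~\ref{lem:stabiliser} to a character of $N$. We begin by choosing a suitable additive character of $R$.

\begin{lem}\label{lem:psi}
Suppose that $s\geq1$ and $\val(t)=v$. There is an additive character $\psi$ of $R$, trivial on $\mfp^s$ but not on $\mfp^{s-1}$, such that
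\[
\psi(c)\chi(1-ct)=1\qquad\text{for all }c\in R\text{ with }ct\in\mfp^s.
\]
\end{lem}

\begin{proof}
Let $J=\{c\in R\mid ct\in\mfp^s\}$. For $c,c'\in J$ we have $cc't^2\in t\mfp^s=\mfp^{s+v}$. Hence $c\mapsto\chi(1-ct)^{-1}$ is an additive character of $J$, and it is trivial on $\mfp^s$.

If $v=0$, then $J=\mfp^s$, and we can take any $\psi$ that is trivial on $\mfp^s$ but not on $\mfp^{s-1}$. If $v>0$, then $J\supseteq\mfp^{s-1}$ and $t\mfp^{s-1}=\mfp^{s+v-1}$. By the minimality of $v$, the above character is non-trivial on $\mfp^{s-1}$, and we can take any extension of it to $R$.
\end{proof}

\begin{prop}\label{prop:n3}
Suppose that $n\geq3$ and $s\geq1$. Then $V^{C_t}\neq0$ for every $t\in R$ with $\val(t)=v$.
\end{prop}

\begin{proof}
Write $A=A_t$ and $f=x^{n-1}-t(1+x)\in A$, so that $xf=0$. Evaluation at $0$ is a ring homomorphism $A\to R$. Its kernel is the ideal $I=xA$, which has basis $(x^{n-1},\dots,x)$. We have
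\[
C_t=Z\times C',\qquad C'=\{h\in A^\times\mid h(0)=1\},
\]
so it suffices to show that $V^{C'}\neq0$.

The group $N$ consists of the maps
\[
u(m)\colon A\longrightarrow A,\qquad a\longmapsto a+a(0)m\qquad(m\in I).
\]
For $h\in C'$ we have $hu(m)h^{-1}=u(hm)$. Let $\ell\colon A\to R$ be the coefficient of $x^{n-1}$ with respect to our basis, and let $\psi$ be as in Lemma~\ref{lem:psi}. Define a character $\xi$ of $N$ by $\xi(u(m))=\psi(\ell(m))$. Then $V_\xi\neq0$ by Lemma~\ref{lem:primitive}. By Lemma~\ref{lem:stabiliser}, it is enough to show that every $h\in C'$ which stabilises $\xi$ acts trivially on $V_\xi$.

Let $h$ be such an element. By Lemma~\ref{lem:primitive}, we have $\ell((h-1)I)\subseteq\mfp^s$. Put
\[
c=\ell(h-1),\qquad w=h-1-cf.
\]
Since $\ell(f)=1$ and $xf=0$, we have $\ell(wx^i)\in\mfp^s$ for all $i\geq0$. We claim that $w\in\mfp^sA$. If not, write $w=\sum_{j<n}w_jx^j$ and take the largest $j$ with $w_j\notin\mfp^s$. Then $\ell(wx^{n-1-j})\equiv w_j\bmod\mfp^s$, a contradiction. This proves the claim, and evaluating $w$ at $0$ now gives $ct\in\mfp^s$.

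Multiplication by $1+cf$ is the map $a\mapsto a+a(0)cf$. It is the identity on $I$ and is multiplication by $1-ct$ on $A/I$. Hence it is invertible, with determinant $1-ct$. Moreover, $f+t=x^{n-1}-tx$ lies in $I$, and since $ct\in\mfp^s$,
\[
1+cf\equiv u\big(c(f+t)\big)\bmod\mfp^s.
\]
By \eqref{eq:congruent} and Lemma~\ref{lem:psi}, the element $1+cf$ acts on $V_\xi$ as $\chi(1-ct)\psi(c)=1$.

Finally, $(1+cf)^{-1}h$ lies in $1+\mfp^sA$, so it equals $z(1+m)$ for some $z\in Z$ and $m\in\mfp^sI$. By Lemma~\ref{lem:centraliser}\,(2), we have $\det(1+m)\in1+\mfp^{s+v}$, so $1+m$ acts trivially on $V$ by Lemma~\ref{lem:level}. Thus $h$ acts trivially on $V_\xi$.
\end{proof}

\section{The case when $n=2$}\label{sec:n2}

Throughout this section $n=2$ and $s\geq1$. The matrix of $x\in A_t$ is
\[
X_t=\begin{pmatrix}0&1\\t&t\end{pmatrix},\qquad\text{and}\qquad\det(1+bX_t)=1+tb(1-b)\quad\text{for }b\in R.
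\]
Let $\mfa$ be an ideal of $R$, and assume that $\mfa\subseteq\mfp$ or $t\in\mfp$. Then $bX_t$ is nilpotent for all $b\in\mfa$. So each element of the group $D=(R+\mfa X_t)^\times$ can be written uniquely as $z(1+bX_t)$, with $z\in Z$ and $b\in\mfa$, and every such product lies in $D$. For any $D$-stable subspace $W$ of $V$, we therefore have
\begin{equation}\label{eq:dimension}
\dim W^D=\frac1{|\mfa|}\sum_{b\in\mfa}\Tr(1+bX_t\mid W).
\end{equation}

\subsection{The case when $v>0$}

\begin{prop}\label{prop:defect}
Suppose that $v>0$, and that $s\geq2$ or $q>2$. Then $V^{C_t}\neq0$ for some $t$ with $\val(t)=v$.
\end{prop}

\begin{proof}
Since $v>0$, we have $p=2$. For $t$ with $\val(t)=v$, define
\[
\theta(b)=\chi\big(1+tb(1-b)\big)^{-1},\qquad b\in\mfp^{s-1}.
\]
The map $a\mapsto\chi(1+a)$ is an additive character of $\mfp^{s+v-1}/\mfp^{s+v}$, because $s+v\geq2$. The map $b\mapsto b(1-b)$ is additive on $\mfp^{s-1}/\mfp^s$, because $2\in\mfp$. Thus $\theta$ is a character of $\mfp^{s-1}/\mfp^s$.

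We may choose $t$ so that $\theta$ is non-trivial. Indeed, if $s\geq2$, then $\theta(b)=\chi(1+tb)^{-1}$ and any $t$ of valuation $v$ will do. If $s=1$ and $q>2$, choose $b$ with $b(1-b)\in R^\times$ and $a\in\mfp^v$ with $\chi(1+a)\neq1$. Then $\val(a)=v$, and we take $t=a/(b(1-b))$.

Regard $\theta$ as a character of $U^{s-1}$ and put $W=V_\theta$. Applying Lemma~\ref{lem:primitive} to an extension of $\theta$ to $R$, we see that $W\neq0$. Let $Q$ be the group of matrices that are upper unitriangular modulo $\mfp$. Then $[Q,U^{s-1}]\subseteq K^s\cap\SL_2(R)\subseteq\ker\rho$, so $Q$ preserves $W$. Since $t\in\mfp$, we have $C_t\subseteq ZQ$.

We now compute the trace of $h=1+bX_t$ on $W$. If $b\in\mfp^{s-1}$, then $h\equiv e_{12}(b)\bmod\mfp^s$. By \eqref{eq:congruent}, $h$ acts on $W$ as $\chi(\det h)\theta(b)=1$.

If $b\notin\mfp^{s-1}$, then $b\mfp\supseteq\mfp^{s-1}$, so there is an $a\in\mfp$ with $ab\in\mfp^{s-1}$ and $\theta(ab)\neq1$. Put $d=\diag(1+a,1)\in Q$. As $abt\in\mfp^s$, we have
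\[
dhd^{-1}\equiv h+abE_{12}\equiv e_{12}(ab)h\bmod\mfp^s.
\]
The two outer matrices have the same determinant, so they have the same image under $\rho$, by \eqref{eq:congruent}. Taking traces gives $\Tr(h\mid W)=\theta(ab)\Tr(h\mid W)$, and hence $\Tr(h\mid W)=0$.

Now \eqref{eq:dimension} with $\mfa=R$ gives $\dim W^{C_t}=q^{1-s}\dim W>0$.
\end{proof}

\subsection{The case when $v=0$ and $s\geq2$}

Here we determine $t$ only modulo $\mfp$, and we average over all its lifts. The condition $t\neq-2$ in this and the next subsection will be used for Theorem~\ref{thm:projective}.

\begin{prop}\label{prop:average}
Suppose that $v=0$ and $s\geq2$. Then $V^{C_t}\neq0$ for some $t\in R$. If $p$ is odd, we can take $t\neq-2$.
\end{prop}

\begin{proof}
The group $K^{s-1}$ acts through $K^{s-1}/K^s\cong\M_2(\F_q)$, whose characters are
\[
\psi_\beta(1+\pi^{s-1}M)=\psi_0\big(\Tr(\beta\bar M)\big),\qquad\beta\in\M_2(\F_q).
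\]
Some $\psi_\beta$ occurring in $V$ is non-trivial on $U^{s-1}$, and then $\beta$ is not scalar. Also $\Tr\beta=0$, because $\rho$ is trivial on $Z$. After conjugating, we may thus assume that
\[
\beta=\begin{pmatrix}0&1\\\Delta&0\end{pmatrix},\qquad W:=V_{\psi_\beta}\neq0.
\]
Let $\Omega=\{t\in R\mid\bar t=-\Delta\}$. For $t\in\Omega$, we have $\Tr(\beta\bar X_t)=0$. If $\Delta=0$, then $\bar X_t=\beta$, and if $\Delta\neq0$, then $\bar X_t$ does not commute with $\beta$. So the stabiliser of $\psi_\beta$ in $C_t$ is
\[
D_t=(R+\mfa X_t)^\times,\qquad\text{where }\mfa=\begin{cases}R&\text{if }\Delta=0,\\\mfp&\text{if }\Delta\neq0.\end{cases}
\]
By Lemma~\ref{lem:stabiliser}, it suffices to find a $t\in\Omega$ with $W^{D_t}\neq0$. For $b\in\mfa$, put
\[
S(b)=\sum_{t\in\Omega}\Tr(1+bX_t\mid W).
\]

If $b\in\mfp^{s-1}$, then each $1+bX_t$ lies in the kernel of $\psi_\beta$, so $S(b)=|\mfp|\dim W$.

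Let $b\in\mfa\setminus\mfp^{s-1}$. Choose $c\in R$ with $\psi_0(\bar c)\neq1$, and then $a\in\mfp$ with $ab=\pi^{s-1}c$. Let $t\in\Omega$, and write $h=1+bX_t$ and $Y=E_{21}+E_{22}$. Then
\[
1+bX_{t+a}=h\,(1+\pi^{s-1}c\,h^{-1}Y).
\]
If $\Delta\neq0$, then $\bar h=1$. If $\Delta=0$, then $\bar h=1+\bar b\beta$ and $\beta^2=0$. In both cases $\beta\bar h^{-1}=\beta$. Since $\Tr(\beta\bar Y)=1$, the second factor above acts on $W$ as $\psi_0(\bar c)$. The map $t\mapsto t+a$ permutes $\Omega$, so $S(b)=\psi_0(\bar c)S(b)$, and therefore $S(b)=0$.

Summing \eqref{eq:dimension} over $\Omega$, we obtain
\[
\sum_{t\in\Omega}\dim W^{D_t}=\frac{|\mfp^{s-1}|\,|\mfp|}{|\mfa|}\dim W>0,
\]
which proves the first assertion. If $\Delta\neq0$, the right-hand side is at least $q\dim W$, so at least $q$ terms on the left are non-zero and we can avoid $t=-2$. If $\Delta=0$ and $p$ is odd, then $-2\notin\Omega$.
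\end{proof}

\subsection{The case when $s=1$}

When $q=2$, let $\sgn$ be the inflation to $G$ of the sign character of $\GL_2(\F_2)\cong S_3$.

\begin{defn}
We call $\rho$ \emph{exceptional} if $n=q=2$ and $\rho=\sgn\cdot(\chi\circ\det)$ for a character $\chi$ of $R^\times=1+\mfp$ of order $2$.
\end{defn}

An exceptional representation has level $1$ and positive defect, and $\chi$ is the character attached to it by Lemma~\ref{lem:level}.

\begin{prop}\label{prop:levelone}
Suppose that $s=1$ and that $\rho$ is not exceptional. Then $V^{C_t}\neq0$ for some $t\in R$. If $p$ is odd and $R\neq\F_3$, we can take $t\neq-2$.
\end{prop}

\begin{proof}
We have $C_0=ZU$, so if $V^U\neq0$ we take $t=0$. Assume from now on that $V^U=0$.

Suppose first that $v>0$, so that $p=2$. If $q=2$, then $e_{12}(1)$ acts as $-1$, and so $\SL_2(R)$ acts through $\sgn$. Since $G=\SL_2(R)K^1$ in this case, $\rho$ would be exceptional. Hence $q>2$, and Proposition~\ref{prop:defect} applies.

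Now suppose that $v=0$, so that $V$ is a representation of $\PGL_2(\F_q)$. The matrices $\diag(a,1)$, $a\in\F_q^\times$, permute the non-trivial characters of $U/U^1$ simply transitively. These characters therefore all occur in $V$ with the same multiplicity $\mu>0$. It follows that the character of $V$ has degree $\mu(q-1)$, takes the value $-\mu$ on the $q^2-1$ non-trivial unipotent elements, and vanishes on the conjugates of $\diag(a,1)$ with $a\neq1$.

Every other non-trivial element of $\PGL_2(\F_q)$ lies in exactly one of the $q(q-1)/2$ conjugates of a non-split torus $T'\cong\F_{q^2}^\times/\F_q^\times$. Let $\Sigma$ be the sum of the character values on $T'\setminus\{1\}$. Since $V^G=0$, we have
\[
\mu(q-1)-\mu(q^2-1)+\tfrac12q(q-1)\Sigma=0.
\]
Thus $\Sigma=2\mu$ and $\dim V^{T'}=(\mu(q-1)+2\mu)/(q+1)=\mu>0$.

Let $\zeta\in\F_{q^2}^\times$ have order $q+1$, and choose $t$ so that $2+t$ lifts $\zeta+\zeta^{-1}\in\F_q$. Then $P_t(y)=y^2-(2+t)y+1$ is irreducible modulo $\mfp$. So $C_t$ maps into a conjugate of $T'$, and $V^{C_t}\neq0$. If $q>3$, then $\zeta+\zeta^{-1}\neq0$, and if $r\geq2$, there is more than one lift. In both cases we can take $t\neq-2$.
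\end{proof}

\section{The main theorems}

We first collect the results of the preceding sections.

\begin{thm}\label{thm:explicit}
Let $(\rho,V)$ be an irreducible representation of $\GL_n(R)$ that is trivial on the centre and is not exceptional. Then $V^{C_t}\neq0$ for some $t\in R$. If $n\geq3$, we can take $t\in\{1,\pi,\dots,\pi^{r-1},0\}$, and if in addition $p\nmid n$, we can take $t\in\{0,1\}$.
\end{thm}

\begin{proof}
If $s=0$, take $t=0$ and use Lemma~\ref{lem:centraliser}\,(3). If $s\geq1$ and $n\geq3$, take $t=\pi^v$ and use Proposition~\ref{prop:n3}. If $s\geq1$ and $n=2$, use Propositions~\ref{prop:defect}, \ref{prop:average} and~\ref{prop:levelone}.
\end{proof}

In the rest of this section, $\SL_n(R)\leq H\leq G$. Such a group $H$ is the inverse image of $\det(H)$ under the determinant, so it is normal in $G$. A matrix commuting with all the $e_{ij}(1)$ is scalar, so $Z(H)=H\cap Z$. In particular, $H/Z(H)$ can be identified with a normal subgroup of $G/Z$.

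\subsection{The main theorem for the linear groups}

\begin{thm}\label{thm:main}
Let $R$ be a finite local principal ideal ring, let $n\geq2$, and let $\SL_n(R)\leq H\leq\GL_n(R)$. An irreducible representation of $H$ occurs in the conjugation representation of $H$ if and only if it is trivial on the centre of $H$.
\end{thm}

\begin{proof}
The condition is clearly necessary. Let $\sigma$ be an irreducible representation of $H/Z(H)$, and consider the irreducible representations $\rho$ of $G/Z$ whose restriction contains $\sigma$. If one of them is not exceptional, the result follows from Theorem~\ref{thm:explicit} and Lemma~\ref{lem:normal}, since $g_t\in H$.

Suppose that they are all exceptional, so that $n=q=2$. Choose one, say $\rho=\sgn\cdot(\chi\circ\det)$, with minimal defect $v\geq1$. Then $\sigma=\rho|_H$. Let $L=(R^\times)^2(1+\mfp^v)$. We claim that $\chi$ is non-trivial on $\det(H)\cap L$. Otherwise, $\chi|_{\det(H)}$ extends to a character $\chi'$ of $R^\times$ that is trivial on $L$. Then $\sgn\cdot(\chi'\circ\det)$ is trivial on $Z$ and restricts to $\sigma$, and it either is not exceptional or has defect less than $v$. This contradiction proves the claim.

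Hence there are $z\in R^\times$ and $a\in\mfp^v$ with $z^2(1+a)\in\det(H)$ and $\chi(1+a)=-1$. Put
\[
Y=\begin{pmatrix}0&1\\0&a\end{pmatrix},\qquad g=z(1+Y)\in H.
\]
The matrix $Y$ is nilpotent and has a cyclic vector, so
\[
C_G(g)=R[Y]^\times=Z\cdot\{1+bY\mid b\in R\}.
\]
We have $\rho(1+bY)=\sgn(1+bY)\chi(1+ab)$, and $\chi$ is trivial on $1+\mfp^{v+1}$. Both factors equal $1$ if $b\in\mfp$, and both equal $-1$ if $b\in1+\mfp$. Thus $\sigma$ is trivial on $C_H(g)$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\begin{cor}
Let $\Gamma$ be $\GL_n$ or $\SL_n$ over a finite principal ideal ring, for example over $\Z/N$. Then every irreducible representation of $\Gamma$ that is trivial on the centre occurs in the conjugation representation of $\Gamma$.
\end{cor}

\begin{proof}
The ring is a product of local principal ideal rings, so $\Gamma$ is a direct product of groups covered by Theorem~\ref{thm:main}. The conjugation representation of a direct product is the outer tensor product of those of the factors.
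\end{proof}

\subsection{The main theorem for the projective groups}

\begin{thm}\label{thm:projective}
Let $R$, $n$ and $H$ be as in Theorem~\ref{thm:main}, and assume that $p$ or $n$ is odd. Then every irreducible representation of $H/Z(H)$ occurs in the conjugation representation of $H/Z(H)$.
\end{thm}

\begin{proof}
If $n=2$ and $R=\F_3$, then $H/Z(H)$ is $A_4$ or $S_4$. The multiplicities in the conjugation representation are the row sums of the character table, which are $4,1,1,2$ and $5,1,3,2,2$, respectively. We now exclude this case.

Let $(\rho,V)$ be an irreducible representation of $G/Z$. It is not exceptional, by the parity assumption. We will find a $t$ such that $V^{C_t}\neq0$ and such that $\rho(d_\lambda)=1$ for every $\lambda$ as in Lemma~\ref{lem:twisted}. Then $V^{C_t}$ is fixed by the centraliser of $g_tZ$ in $G/Z$, and the theorem follows from Lemma~\ref{lem:normal} with $\Gamma=G/Z$.

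If $s=0$, take $t=0$. Then $(\lambda-1)^n=P_0(\lambda)=P_0(1)=0$, so $\lambda\in1+\mfp$. Hence $\det d_\lambda=1$ and $\rho(d_\lambda)=1$.

Now let $s\geq1$. It suffices to arrange that every such $\lambda$ lies in $1+\mfp^s$, for then $d_\lambda\in K^s\cap\SL_n(R)\subseteq\ker\rho$. We use the equations $\lambda^n=1$ and $P_t(\lambda y)=P_t(y)$.

Suppose that $n\geq4$, and take $t=\pi^v$, so that $V^{C_t}\neq0$ by Proposition~\ref{prop:n3}. The coefficients of $y^{n-1}$ and $y$ in $P_t(y)=(y-1)^n-ty(y-1)$ are $-n$ and $t+(-1)^{n-1}n$. As $\lambda^{n-1}=\lambda^{-1}$, both are annihilated by $\lambda-1$. Hence $(\lambda-1)t=0$, and so $\lambda-1\in\mfp^{r-v}\subseteq\mfp^s$.

Suppose that $n=3$. Again $V^{C_t}\neq0$ for every $t$ of valuation $v$. If $q=2$, then $R^\times$ is a $2$-group, and $\lambda^3=1$ gives $\lambda=1$. If $q>2$, there are at least two classes modulo $\mfp^{v+1}$ of elements of valuation $v$, so we can choose $t$ with $t+3\notin\mfp^{v+1}$. The coefficient of $y$ gives $(\lambda-1)(t+3)=0$, and again $\lambda-1\in\mfp^{r-v}\subseteq\mfp^s$.

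Finally, suppose that $n=2$. Then $p$ is odd, so $v=0$ and $\lambda=\pm1$. By Propositions~\ref{prop:average} and \ref{prop:levelone}, we have $V^{C_t}\neq0$ for some $t\neq-2$. The coefficient of $y$ gives $(\lambda-1)(t+2)=0$. Since $2$ is a unit, this forces $\lambda=1$.
\end{proof}

\section{Necessity of the hypotheses}

\subsection{The case when $p$ and $n$ are even}

\begin{prop}\label{prop:PGL}
Suppose that there is an integer $1\leq j\leq r/2$ such that $n\in\mfp^j$ and $\binom n2\notin\mfp^j$. Then some irreducible representation of $\PGL_n(R)=G/Z$ does not occur in the conjugation representation of $\PGL_n(R)$. This applies in particular when
\begin{enumerate}
\item $R=\Z/2^r$, $n$ is an odd multiple of $2^j$ with $j\geq1$, and $r\geq2j$;
\item $p=2$, $n\equiv2\bmod4$ and $r\geq2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $B=R/\mfp^j$, and let $\psi$ be an additive character of $B$ whose kernel contains no non-zero ideal. The map $1+\pi^{r-j}M\mapsto M$ identifies $K^{r-j}$ with the additive group $\M_n(B)$. The character $\varphi=\psi\circ\Tr$ of this group is $G$-invariant, and it is trivial on scalars because $n=0$ in $B$. So there is an irreducible representation $V$ of $G/Z$ on which $K^{r-j}$ acts by $\varphi$.

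Suppose that $V$ has a non-zero vector fixed by the centraliser of some $gZ$. Consider the endomorphism $\delta(M)=gMg^{-1}-M$ of $\M_n(B)/B$, where $B$ stands for the scalar matrices. The elements of $\ker\delta$ centralise $gZ$, so $\varphi$ is trivial on $\ker\delta$. Therefore $\varphi=\varphi'\circ\delta$ for a character $\varphi'$ of $\M_n(B)/B$.

Write $\varphi'(M)=\psi(\Tr(YM))$, where $Y\in\M_n(B)$ and $\Tr Y=0$. The equation $\varphi=\varphi'\circ\delta$ then says that
\[
g^{-1}Yg=Y+1.
\]
Let $c_2$ denote the sum of the principal $2\times2$ minors, which is invariant under conjugation. We obtain
\[
c_2(Y)=c_2(Y+1)=c_2(Y)+(n-1)\Tr Y+\binom n2.
\]
So $\binom n2=0$ in $B$, a contradiction. By Lemma~\ref{lem:criterion}, $V$ does not occur in the conjugation representation. The hypothesis is immediate in case (1), and in case (2) it holds with $j=1$.
\end{proof}

\begin{rem}
For $n\geq3$, the group $\PGL_n(R)$ has trivial centre, so these groups are counterexamples to Roth's conjecture. Indeed, if $hZ$ is central, then $g\mapsto[h,g]$ is a homomorphism $G\to Z$. It is trivial on the perfect group $\SL_n(R)$, so $h$ is scalar. When $p$ and $n$ are both even, we have not determined all the pairs $(R,H)$ for which the conclusion of Theorem~\ref{thm:projective} holds.
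\end{rem}

\subsection{The case when $R$ is not a principal ideal ring}\label{subsec:nonprincipal}

The socle of a finite local ring is the annihilator of its maximal ideal. It is a vector space over the residue field, of dimension $1$ if the ring is a principal ideal ring.

\begin{prop}\label{prop:nonprincipal}
Let $R$ be a finite local ring with residue field $\F_q$ of characteristic $p$, whose socle has dimension $d\geq n+1$. Let $H=\GL_n(R)$, or let $H=\SL_n(R)$ and assume that $p\nmid n$. Then some irreducible representation of $H$ is trivial on the centre but does not occur in the conjugation representation.
\end{prop}

\begin{proof}
For $X\in\M_n(\F_q)$, let $\mfc(X)$ be its centraliser in $\M_n(\F_q)$. This space has dimension at least $n$, so its orthogonal complement $\mfc(X)^\perp$ for the trace form has dimension at most $n^2-n$. It depends only on $X$ modulo scalars, so there are at most $q^{n^2-1}$ sets of the form $(\mfc(X)^\perp)^d$. They all contain $0$, and hence their union has fewer than
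\[
q^{n^2-1}q^{d(n^2-n)}\leq q^{d(n^2-1)}
\]
elements. We can therefore choose matrices $\beta_1,\dots,\beta_d\in\M_n(\F_q)$ of trace zero that do not all lie in any one space $\mfc(X)^\perp$.

Let $G=\GL_n(R)$, with centre $Z$. Let $J$ be the socle of $R$ and let $\epsilon_1,\dots,\epsilon_d$ be a basis of $J$. The normal subgroup $K=1+\M_n(J)$ of $G$ is isomorphic to $\M_n(\F_q)^d$, and it has the character
\[
\varphi\Big(1+\sum_i\epsilon_iM_i\Big)=\psi_0\Big(\sum_i\Tr(\beta_i\bar M_i)\Big).
\]
This is trivial on $K\cap Z$, so there is an irreducible representation $\sigma$ of $H$ that is trivial on $H\cap Z$ and lies above $\varphi|_{K\cap H}$.

Suppose that $\sigma$ has a non-zero vector fixed by some $C_H(g)$. By Clifford's theorem, some $H$-conjugate of $\varphi$ is trivial on $K\cap C_H(g)$. Replacing $g$ by a conjugate, we may assume that this is $\varphi$ itself. In both cases of the statement $K=(K\cap Z)(K\cap H)$, so $\varphi$ is trivial on
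\[
K\cap C_G(g)=\Big\{1+\sum_i\epsilon_iM_i\ \Big|\ \bar M_i\in\mfc(\bar g)\Big\}.
\]
This means that every $\beta_i$ lies in $\mfc(\bar g)^\perp$, contrary to our choice. The result now follows from Lemma~\ref{lem:criterion}.
\end{proof}

The proposition applies, for every $q$, to $R=\F_q[x_0,\dots,x_n]/(x_0,\dots,x_n)^2$. In particular, even for $\GL_2$ and $\SL_2$ in odd residue characteristic, Theorem~\ref{thm:main} does not extend to all finite local rings.

\end{document}
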